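# Fluid limits for multiclass FIFO queues with arbitrary deadline distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jennings and Puha proved a measure-valued fluid limit for the overloaded multiclass FIFO queue with abandonment when the deadline laws are continuous. We prove it for arbitrary deadline laws, at any load, and with dependent service times and deadlines. We also obtain the optimal convergence rate. When deadlines have atoms, this limit no longer determines which jobs are served. We identify the served part by an averaging principle and show that it depends on the interarrival laws beyond their means. Counterexamples show that neither hypothesis of the averaging principle can be deleted.

## 1. Known results and what is new

For this queue, Jennings and Reed [1] proved fluid and diffusion limits for the workload. Jennings and Puha [2, Theorem 3.2] proved the fluid limit for the full measure-valued state. To my knowledge theirs is the strongest such result for this model. It assumes:

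- continuous deadline laws with finite means;
- renewal arrivals, overload, and service times independent of deadlines;
- a limiting initial measure that charges no horizontal or vertical line, together with moment and support conditions.

The measure-valued limits for many-server queues in [3, 4, 5] also require continuous patience laws. Recent results for other disciplines allow dependent service and patience times, but assume Lipschitz marginal distribution functions [6] or a joint density [7]. Non-smooth patience has been studied in single-class models of delay announcements [8, 9], where there is no division of capacity between classes.

This paper proves the following.

1. **The fluid limit holds with no condition on the deadline laws** (Theorem 1). All the assumptions listed above are removed, apart from one condition on the initial measure that is necessary for a continuous limit. With second moments the error is of order $n^{-1/2}$, which is optimal.
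2. **The served and abandoning populations are identified** (Theorem 2). The fluid workload can stick at an atom of the deadline laws. A positive fraction of jobs then lies on the boundary between service and abandonment, and the formulas of [2, Section 3] for these populations fail. The correct limit involves the stationary law of a Markov chain on $\mathbb R^K$.
3. **The limits extend to arbitrarily late times** when the equilibrium is unique (Corollary 3).
4. **Atoms produce new behavior** (Theorem 4). Class throughputs depend on the interarrival laws beyond their means. Without our hypotheses they can fail to converge, even when all interarrival and service times have smooth densities.

Differential inclusions as limits of discontinuous dynamics [10] and averaging principles for queues [11, 12] are established ideas. Our chain is a multiclass relative of the oscillating random walk [13]. We use no theorem from these papers.

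## 2. Model and results

### The queue

There are $K$ classes. Class-$k$ jobs carry i.i.d. *marks* distributed as $(v_k,d_k)\in(0,\infty)^2$: a service time and a deadline, possibly dependent. We assume only that $\mathbb Ev_k<\infty$. Let $\Gamma_k$ be the law of $d_k$. The mark sequences are independent of each other and of the arrivals.

Number the jobs in order of arrival, breaking ties by class. Job $j$ has class $k_j$, marks $(v_j,d_j)$ and unscaled *epoch* $t_j$. As in [2], in system $n$ it arrives at time $s_j=t_j/n$, needs service $v_j/n$, and has deadline $d_j$.

The workload $W^n$ decreases at rate one while positive. Let $W_j$ be the workload found by job $j$. The job is *accepted*, meaning eventually served, if $\chi_j:=1\{d_j>W_j\}$ equals 1. It adds $\chi_jv_j/n$ to the workload.

Let $E_k^n(t)$ count class-$k$ arrivals with $s_j\le t$. We use two arrival assumptions, the second of which implies the first.

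**(A)** For each $t$, $E_k^n(t)/n\to\lambda_kt$ in probability, where $0<\lambda_k<\infty$.

**(R)** The epochs form independent delayed renewal processes, with gaps distributed as $\xi_k>0$ and $\mathbb E\xi_k=1/\lambda_k$. The first epochs may depend on $n$, and on each other, but are tight. Together with $W^n(0)$, they are independent of the gaps and marks.

Put $w_j=W_j+\chi_jv_j/n$ and $p_j=d_j+\chi_jv_j/n$. For a measure $\nu$ on $\mathbb R_+^2$, let $\Theta_u\nu$ be its restriction to $(u,\infty)^2$, translated by $(-u,-u)$. The scaled state descriptor of [2] is
$$Z_k^n(t)=\Theta_tZ_k^n(0)+\frac1n\sum_{k_j=k,\ s_j\le t}\Theta_{t-s_j}\delta_{(w_j,p_j)}.\tag{1}$$
Finite measures carry the Prokhorov metric.

### The fluid model

Define
$$H(x)=\sum_k\lambda_k\mathbb E[v_k;\,d_k>x],\qquad H^-(x)=\sum_k\lambda_k\mathbb E[v_k;\,d_k\ge x].$$
Call $x\ge0$ an *equilibrium* if $H(x)\le1$ and either $x=0$ or $H^-(x)\ge1$. Since $H$ is right-continuous and decreases to 0, the equilibria form a nonempty compact interval. Below this interval $H>1$, and above it $H^-<1$.

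If $w_0\ge0$ is not an equilibrium, define $w$ by
$$t=\int_{w_0}^{w(t)}\frac{dx}{H(x)-1}$$
until the time $t_*\le\infty$ at which it reaches the interval, and keep it constant afterwards. If $w_0$ is an equilibrium, put $w\equiv w_0$ and $t_*=0$.

This *fluid path* is Lipschitz and monotone, and it is strictly monotone before $t_*$. For almost every $t$,
$$w'\ge H(w)-1,\qquad\text{and}\qquad w'\le H^-(w)-1\ \text{ if }w>0.\tag{2}$$
If two fluid paths satisfy $w(t)>\tilde w(t)$, then $H^-(w(t))\le H(\tilde w(t))$. By (2), $|w-\tilde w|$ is therefore nonincreasing. In particular, $w$ depends continuously on $w_0$.

Given initial measures $\vartheta=(\vartheta_k)$, set
$$\zeta_k(t)=\Theta_t\vartheta_k+\lambda_k\int_0^t\Theta_{t-s}(\delta_{w(s)}\otimes\Gamma_k)\,ds.$$
Under the assumptions of [2], this is their fluid model solution. For a signed measure $\nu$, write $\|\nu\|_*=\sup_{x,y\ge0}|\nu((x,\infty)\times(y,\infty))|$.

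**Theorem 1 (fluid limit).**

**(a)** *Assume (A). Suppose $(Z^n(0),W^n(0))\Rightarrow(\vartheta,w_0)$, where the limit may be random and almost surely*
$$\vartheta_k\{(x,y):x\wedge y=t\}=0\quad\text{for all }k\text{ and all }t\ge0.\tag{3}$$
*Then $\zeta$ is almost surely continuous, and $(Z^n,W^n)\Rightarrow(\zeta,w)$ in the Skorokhod $J_1$ topology.*

**(b)** *Assume (R) and $\mathbb E\xi_k^2+\mathbb Ev_k^2<\infty$ for all $k$. Let $(\vartheta,w_0)$ be deterministic with $H(w_0)>0$. There is a constant $C$ such that, for all $k$ and $T$,*
$$\sup_{t\le T}\big(|W^n(t)-w(t)|+\|Z_k^n(t)-\zeta_k(t)\|_*\big)\le\|Z_k^n(0)-\vartheta_k\|_*+C|W^n(0)-w_0|+O_{\mathbb P}(n^{-1/2}).$$

Part (a) contains [2, Theorem 3.2]. Condition (3) is necessary for $\zeta$ to be continuous with $\zeta(0)=\vartheta$, because $\Theta_t\vartheta_k$ has mass $\vartheta_k\{x\wedge y>t\}$.

The rate in (b) is optimal. With Poisson arrivals, $W^n(0)=2$ and deadlines above 2, no new job leaves by time 1, so the total mass has Poisson fluctuations.

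### Which jobs are served

Assume (R), and let $W^n(0)\to w_0$ in probability, with $w_0$ deterministic. Put $a=\lim_{t\to\infty}w(t)$ and $\alpha_k=\lambda_k\Gamma_k\{a\}$. Call class $k$ *contested* if $\alpha_k>0$. Define
$$S_k^n(t)=\frac1n\sum_{k_j=k,\ s_j\le t}\chi_j,\qquad Z_k^{n,+}(t)=\frac1n\sum_{k_j=k,\ s_j\le t}\chi_j\Theta_{t-s_j}\delta_{(w_j,p_j)}.$$
For $\theta\in[0,1]^K$, let
$$\Gamma_{k,s}=1_{(w(s),\infty)}\Gamma_k+1\{s>t_*\}\,\theta_k\Gamma_k\{a\}\,\delta_a .$$
We say that *the service limit holds with $\theta$* if, locally uniformly in probability,
$$S_k^n(t)\to\lambda_k\int_0^t\Gamma_{k,s}(\mathbb R_+)\,ds,\qquad Z_k^{n,+}(t)\to\lambda_k\int_0^t\Theta_{t-s}(\delta_{w(s)}\otimes\Gamma_{k,s})\,ds.\tag{4}$$
The abandoning part follows by subtraction.

The *local chain* on $\mathbb R^K$, with kernel $Q$, moves as follows. From $x$, let $k=\kappa(x)$ be the smallest index minimizing $x_k$. Draw a class-$k$ mark $(v,d)$ and an independent gap $\xi$. Move to
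$$x+\xi e_k-\chi v\mathbf 1,\qquad\chi=1\{d>a\}+1\{d=a,\ x_k>0\},\tag{5}$$
where $e_k$ is the $k$th unit vector and $\mathbf 1=(1,\dots,1)$. Consider two conditions.

**(M1)** Every gap law is *spread out*: some convolution power has a nonzero absolutely continuous component.

**(M2)** With $0/0=0$ and $c/0=\infty$ for $c>0$,
$$\sum_k\frac{\operatorname{ess\,inf}(v_k1\{d_k\ge a\})}{\operatorname{ess\,sup}\xi_k}<1\qquad\text{or}\qquad\sum_k\frac{\operatorname{ess\,sup}(v_k1\{d_k>a\})}{\operatorname{ess\,inf}\xi_k}>1 .$$

Given (M1), condition (M2) holds automatically if each class has at least one of these properties: its deadline is not identically $a$, its service times can be arbitrarily small, or its gaps are unbounded. Indeed, each term of the first sum is then either zero or strictly smaller than the corresponding term of the second.

**Theorem 2 (averaging principle).** *If $t_*=\infty$ or no class is contested, then (4) holds and $\theta$ is irrelevant. Otherwise:*

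**(i)** *Suppose that $H(a)=1$, or $H^-(a)=1$, or only one class is contested, or all contested classes have exponential gaps. Then (4) holds with*
$$\theta_k=\frac{1-H(a)}{H^-(a)-H(a)}.$$

**(ii)** *Suppose that $H(a)<1<H^-(a)$ and that (M1) and (M2) hold. Then $Q$ has a unique invariant law $\pi$, and (4) holds with*
$$\theta_k=\pi\big(x_k>0\mid\kappa(x)=k\big).$$

No moments beyond $\mathbb Ev_k$ and $\mathbb E\xi_k$ are required.

**Corollary 3 (late times).** *Assume (R) and that $a$ is the only equilibrium. Suppose that $W^n(0)$ is tight and that each $Z_k^n(0)$ is supported on $[0,W^n(0)]\times\mathbb R_+$. For every sequence $u_n\to\infty$,*
$$Z_k^n(u_n)\to\lambda_k\int_0^a\Theta_s(\delta_a\otimes\Gamma_k)\,ds\quad\text{in probability}.$$
*If no class is contested, or if (i) or (ii) applies, then also, in probability,*
$$S_k^n(u_n+1)-S_k^n(u_n)\to\lambda_k\Gamma_k(a,\infty)+\alpha_k\theta_k .$$

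**Theorem 4 (sharpness).** *There are systems satisfying (R) and $H(a)<1<H^-(a)$ with each of the following properties.*

**(a)** *Conditions (M1) and (M2) hold, and changing one gap law while keeping its mean changes the limiting class throughputs.*

**(b)** *Condition (M2) holds, but $S^n$ does not converge.*

**(c)** *All gaps and service times have $C^\infty$ densities, so (M1) holds, but $S^n$ does not converge.*

## 3. Proof of Theorem 1

Fix $T$. The symbol $\succ$ stands for either $>$ or $\ge$.

**Lemma 5.** *Assume (A), and let $g(v)=1$ or $g(v)=v$. Uniformly over $t\le T$ and monotone $\phi:[0,T]\to\mathbb R$,*
$$\frac1n\sum_{k_j=k,\ s_j\le t}g(v_j)1\{d_j\succ\phi(s_j)\}-\lambda_k\int_0^t\mathbb E[g(v_k);\,d_k\succ\phi(s)]\,ds\to0$$
*in probability.*

*Proof.* By monotonicity, the convergence in (A) is locally uniform. The Glivenko–Cantelli theorem with integrable weight $g$ then gives the claim for constant $\phi$, with some uniform error $\epsilon_n\to0$ in probability.

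For monotone $\phi$, cut $[0,t]$ into $L$ equal intervals. On each, bound $\phi$ by its endpoint values. By telescoping, the resulting upper and lower integrals differ by at most $\lambda_kT\,\mathbb Eg(v_k)/L$. The total error is at most this quantity plus $2L\epsilon_n$. Let $n\to\infty$ and then $L\to\infty$. ∎

Let $\beta_n$ be the largest total scaled work, accepted or not, that arrives at one instant of $[0,T]$. Lemma 5 with $\phi=0$ has a continuous limit, so $\beta_n\to0$ in probability. For a fluid path $w$, let $\Delta_n(w)$ be the larger of
$$\sup_{t\le T}\Big|\frac1n\sum_{s_j\le t}v_j1\{d_j>w(s_j)\}-\int_0^tH(w(s))\,ds\Big|$$
and its analogue with $\ge$ and $H^-$.

**Lemma 6.** *For every fluid path $w$,*
$$\sup_{t\le T}|W^n(t)-w(t)|\le|W^n(0)-w(0)|+\beta_n+2\Delta_n(w).$$

*Proof.* The function $e=W^n-w$ has only upward jumps, and $W^n(s_j-)\le W_j\le W^n(s_j)$.

Suppose $e(t)>0$. Let $s=\sup(\{0\}\cup\{u\in(0,t]:e(u-)\le0\})$. Then $e(s)\le e(0)^++\beta_n$. On $(s,t]$ the server is busy, and every accepted job has $d_j>w(s_j)$. By (2),
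$$e(t)-e(s)\le\frac1n\sum_{s<s_j\le t}v_j1\{d_j>w(s_j)\}-\int_s^tH(w(u))\,du\le2\Delta_n(w).$$

Suppose $e(t)<0$. Let $s=\sup(\{0\}\cup\{u\le t:e(u)\ge0\})$. Then $e(s)\ge-|e(0)|$. On $(s,t]$ we have $w>W^n\ge0$, so every job with $d_j\ge w(s_j)$ is accepted. The second inequality in (2) gives $e(t)-e(s)\ge-2\Delta_n(w)$. ∎

**Proof of (a).** Apply Lemma 6 to the fluid path started at $W^n(0)$. Lemma 5 applies to this random path because it is uniform in $\phi$. Continuity in the starting point then gives $(Z^n(0),W^n)\Rightarrow(\vartheta,w)$.

By Lemma 5, $n^{-1}\sum_{k_j=k,\,s_j\le T}\delta_{(s_j,d_j)}\to\lambda_k\,ds\otimes\Gamma_k$ in probability. Also $|w_j-W^n(s_j)|\le\beta_n$ and $|p_j-d_j|\le\beta_n$. Hence, jointly with $(Z^n(0),W^n)$,
$$N_k^n:=\frac1n\sum_{k_j=k,\ s_j\le T}\delta_{(s_j,\,s_j+w_j,\,s_j+p_j)}\Rightarrow N_k,$$
where $N_k$ is the image of $\lambda_k\,ds\otimes\Gamma_k$ under $(s,d)\mapsto(s,s+w(s),s+d)$. By Skorokhod representation, assume this joint convergence holds almost surely.

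For bounded continuous $f$, the sum in (1) integrates $f$ to
$$\int f(x-t,y-t)\,1\{s\le t<x\wedge y\}\,N_k^n(ds,dx,dy).\tag{6}$$

We claim that, for every $t$, $N_k$ does not charge $\{s=t\}\cup\{x\wedge y=t\}$. The sets $\{s=t\}$ and $\{y=t\}$ are null by Fubini's theorem. The remaining set $\{x=t<y\}$ has mass
$$\lambda_k\int_{\{s\le T:\,s+w(s)=t\}}\Gamma_k(w(s),\infty)\,ds.$$
Almost everywhere on this level set, $1+w'=0$, so $H(w(s))=0$ by (2). Service times are positive, so the integrand vanishes. This proves the claim.

Let $\tau_n\to t$ in $[0,T]$. The extended continuous mapping theorem shows that (6), evaluated at time $\tau_n$, converges to the corresponding integral against $N_k$ at time $t$. By (3), the same argument applies to the initial term in (1).

Thus $Z^n(\tau_n)\to\zeta(t)$ whenever $\tau_n\to t$. This implies both continuity of $\zeta$ and uniform convergence on $[0,T]$. ∎

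The proof uses only that $W_j$ and $w_j$ lie in $[W^n(s_j-),W^n(s_j)]$. It therefore also covers the convention of [2] for simultaneous arrivals.

**Proof of (b).** The functional central limit theorem for renewal processes gives
$$r_n:=\max_k\sup_{t\le T}|E_k^n(t)/n-\lambda_kt|=O_{\mathbb P}(n^{-1/2}).$$
If $h$ is monotone on an interval $I\subset[0,T]$ and $0\le h\le c$, integration over its level sets gives
$$\Big|\frac1n\sum_{k_j=k,\ s_j\in I}h(s_j)-\lambda_k\int_Ih\Big|\le2cr_n.\tag{7}$$
Condition on the arrivals. Kolmogorov's maximal inequality and (7) give $\Delta_n(w)=O_{\mathbb P}(n^{-1/2})$. Applied to the total arriving work, they give the same bound for $\beta_n$. By Lemma 6,
$$\delta_n:=\sup_{t\le T}|W^n(t)-w(t)|+\beta_n\le|W^n(0)-w_0|+O_{\mathbb P}(n^{-1/2}).$$

Define
$$F^n(t,x,y)=\tfrac1n\#\{j:k_j=k,\ s_j\le t,\ s_j+w(s_j)>x,\ s_j+d_j>y\},$$
$$F(t,x,y)=\lambda_k\int_0^t1\{s+w(s)>x\}\,\mathbb P(d_k>y-s)\,ds.$$
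Since $w$ is monotone, (2) shows that $s+w(s)$ has slope at least $1\wedge H(w_0)>0$. So $F^n$ counts points $(s_j,s_j+d_j)$ in a rectangle, and these points are independent given the arrivals.

For $m$ independent points in the plane, the expected supremum over axis-parallel rectangles of the absolute centered count is at most a universal constant times $\sqrt m$. This is the Vapnik–Chervonenkis maximal inequality, which does not need identical distributions [14, Sections 4 and 7]. With (7), it gives $\sup|F^n-F|=O_{\mathbb P}(n^{-1/2})$.

The function $F$ is Lipschitz in $x$ with constant $\lambda_k/(1\wedge H(w_0))$, and in $y$ with constant $\lambda_k$. The mass that the sum in (1) gives to $(x,\infty)\times(y,\infty)$ lies between the two values $F^n(t,x+t\pm\delta_n,y+t\pm\delta_n)$. Since $\Theta_t$ does not increase $\|\cdot\|_*$, the bound follows. ∎

## 4. Reduction of Theorem 2, and proof of part (i)

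By conditioning, it suffices to treat deterministic bounded first epochs and deterministic $W^n(0)\to w_0$. Lemmas 5 and 6 give $W^n\to w$ locally uniformly in probability.

Call job $j$ *marginal* if $s_j>t_*$ and $d_j=a$. Let $nA_k^n(t)$ count the accepted marginal class-$k$ jobs that arrive by time $t$.

Fix $\delta>0$. With probability tending to one, $\chi_j=1\{d_j>w(s_j)\}$ for every job with $s_j\le T$ and $|d_j-w(s_j)|>\delta$. Before $t_*$, the value $w(s)$ is an atom for only countably many $s$. So by Lemma 5, the scaled number and work of the remaining nonmarginal jobs converge to
$$\sum_k\lambda_k\int_0^T\mathbb E\big[g(v_k);\,0<|d_k-w(s)|\le\delta\big]\,ds,\tag{8}$$
with $g=1$ and $g=v$ respectively. This tends to 0 as $\delta\downarrow0$. We may therefore replace $\chi_j$ by $1\{d_j>w(s_j)\}$ for all nonmarginal jobs.

It now suffices to prove that
$$A_k^n(t)\to\alpha_k\theta_k(t-t_*)\quad\text{in probability, for each }t>t_*.\tag{9}$$
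Indeed, (9) and Lemma 5 with $\phi=w\vee x$ give
$$\frac1n\sum_{k_j=k,\ s_j\le T}\chi_j\delta_{(s_j,d_j)}\to\lambda_k\,ds\,\Gamma_{k,s}.$$
The limit is dominated by $\lambda_k\,ds\otimes\Gamma_k$, so the argument following (6) gives (4). This settles the cases where $t_*=\infty$ or no class is contested.

Otherwise $a>0$, and with probability tending to one there is no idling in $(t_*,t]$. Since $W^n(t)-W^n(t_*)\to0$, the work accepted in this interval tends to $t-t_*$. Nonmarginal jobs contribute $H(a)(t-t_*)$.

For contested $k$, let $m_k=\mathbb E[v_k\mid d_k=a]$. Condition on all epochs and deadlines. Along the marginal class-$k$ jobs, the variables $\chi_j(v_j-m_k)$ are uniformly integrable martingale differences. By truncation, their sum up to time $t$ is $o_{\mathbb P}(n)$. Summing over contested classes, we obtain
$$\sum_km_kA_k^n(t)\to(1-H(a))(t-t_*),\qquad\text{while}\qquad\sum_km_k\alpha_k=H^-(a)-H(a).\tag{10}$$
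Also $0\le A_k^n(t)\le\alpha_k(t-t_*)+o_{\mathbb P}(1)$. These facts give (9) in the first three cases of (i).

In the fourth case, the jobs with deadline $a$ form, after the first epochs, a Poisson process independent of the other jobs. Their classes are i.i.d. with probabilities $\alpha_k/\sum_l\alpha_l$. Each acceptance is determined before the job's class is revealed. The law of large numbers for bounded martingale differences gives
$$A_k^n(t)-\frac{\alpha_k}{\sum_l\alpha_l}\sum_lA_l^n(t)\to0.$$
Together with (10), this proves (i). ∎

## 5. Ergodicity of the local chain

The chain started at $x$ has a useful pathwise description. Give the $i$th class-$k$ job the epoch
$$\tau_{k,i}=x_k+\xi_{k,1}+\dots+\xi_{k,i-1},$$
and process jobs in order of their epochs. Let $U$ be the work accepted so far. A job is accepted if $d>a$, or if $d=a$ and its epoch exceeds $U$. The $k$th coordinate of the state is the next unprocessed class-$k$ epoch minus $U$. A job's *triple* consists of its two marks and the following gap in its class.

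To match the queue, let $t_j$ be the epoch of the $j$th job minus $\min_kx_k$. Let $Y_j$ be $U$ minus that job's epoch, just before it is processed. Let $R_{j,k}$ be the time from job $j$ to the first class-$k$ job numbered at least $j$. The state before job $j$ is
$$X_j=R_j-Y_j\mathbf 1.\tag{11}$$

### Confinement

Call a nonnegative process $D$, defined from the epochs and marks, *tame* if
$$\sup_{l\ge0}\mathbb P\Big(\sup_{l\le t\le l+1}D(t)>y\Big)\to0\quad\text{as }y\to\infty,$$
uniformly over first epochs in any bounded set. Let $R_k(t)$ be the unscaled time from $t$ to the next class-$k$ epoch strictly after $t$.

**Lemma 7.** *Assume (R). Each $R_k$ is tame. Fix a level $b>0$, and in the queue put $Y_j=n(W_j-b)$. If $H(b)<1$, there are $\eta>0$ and a tame $D$ such that, for every $n$,*
$$Y_j\le D(t_j)+\big(Y_i-\eta(t_j-t_i)\big)^+\qquad(i\le j).$$
*If $H^-(b)>1$, the same holds for $-Y$. For $b=a$, both statements also hold for the chain.*

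*Proof.* For a set $I$ of epochs, let $V(I)$, $B(I)$ and $B^-(I)$ be the unscaled work arriving in $I$ from all jobs, from jobs with $d>b$, and from jobs with $d\ge b$, respectively.

If $H(b)<1-\eta$, take
$$D(t)=\sup_{0\le s\le t}\big(V\{s\}+B[s,t]-(1-\eta)(t-s)\big).$$
Suppose $Y_j\ge0$, and let $l$ be the last index in $[i,j]$ with $Y_l<0$. There is no idling between jobs $l$ and $j$. Jobs strictly between them are accepted only if $d>b$. Hence
$$Y_j\le V\{t_l\}+B[t_l,t_j]-(t_j-t_l)\le D(t_j).$$
If there is no such $l$, then $Y_j\le Y_i+B[t_i,t_j]-(t_j-t_i)$, which also gives the bound.

If $H^-(b)>1+\eta$, take
$$D(t)=\sup_{0\le s\le t}\big((1+\eta)(t-s)-B^-(s,t)\big).$$
Suppose $Y_j<0$. Let $l$ be the last index in $[i,j]$ with $Y_l\ge0$, or $l=i$ if there is none. All jobs strictly between $l$ and $j$ with $d\ge b$ are accepted. Hence $Y_j\ge Y_l+B^-(t_l,t_j)-(t_j-t_l)$, which gives the bound for $-Y$.

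It remains to prove tameness. Split the slope $1\mp\eta$ among the classes so that each class keeps the strict inequality with its own work rate. Then $D\le\sum_kD_k$, where $D_k$ is the corresponding single-class supremum. Put $G=D_k+R_k$.

Define $G^*$ in the same way from a two-sided stationary version of stream $k$, with $s$ ranging over $(-\infty,t]$. By the strong law, $\sup_{[l,l+2]}G^*$ is almost surely finite. Its law does not depend on $l$.

Let $\sigma$ be the first positive epoch of the stationary stream. The stream seen from $\sigma$ is independent of $\sigma$ and has first epoch 0. For this stream, $G(t)\le G^*(t+\sigma)$. Therefore
$$\mathbb P(\sigma\le1)\,\mathbb P\Big(\sup_{[l,l+1]}G>y\Big)\le\mathbb P\Big(\sup_{[0,2]}G^*>y\Big)\to0,$$
and $\mathbb P(\sigma\le1)>0$. A first epoch in $[0,r]$ only shifts time and increases $G$ by at most a constant times $r$. ∎

For the rest of this section, assume the hypotheses of Theorem 2(ii). Define $X_j^n$ in the queue by (11), with $Y_j=n(W_j-a)$. By Lemma 7, both the queue and the chain satisfy
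$$\|X_j\|_\infty\le D(t_j)+\big(|Y_i|-\eta(t_j-t_i)\big)^+\qquad(i\le j)\tag{12}$$
for some tame $D$. The numbers of arrivals in unit intervals have uniformly bounded second moments. By Cauchy–Schwarz,
$$\mathbb E\,\#\{j:t_j\le u,\ D(t_j)>y\}\le(u+1)\epsilon(y),\qquad\text{where }\epsilon(y)\to0\text{ as }y\to\infty.\tag{13}$$
Moreover, $\mathbb P(t_N\le2N/\lambda_1)\to1$ uniformly over bounded first epochs. Take $i=1$ in (12). For every compact $C$ and $\epsilon>0$, we obtain a compact $C'\supset C$ with
$$\limsup_{N\to\infty}\ \sup_{x\in C}\frac1N\sum_{j<N}Q^j(x,\mathbb R^K\setminus C')\le\epsilon.\tag{14}$$

### Coupling

Two copies of the chain may accept different jobs even when their inputs agree, so a direct coupling is difficult. We first change the input laws so that this feedback eventually stops, and couple under the new laws. Total variation distance $\|\cdot\|$ is normalized to be at most 1.

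**Lemma 8.** *For every compact $C$, there are $J$ and $p>0$ such that $\|Q^J(x,\cdot)-Q^J(x',\cdot)\|\le1-p$ for all $x,x'\in C$.*

*Proof.* **Step 1: change of law.** Condition each gap law and each mark law to be near the essential extreme appearing in (M2). Then mix each with a small multiple of the original law. The new laws have bounded densities with respect to the old ones, and the gaps are still spread out. By (M2), we can arrange that the new work rates satisfy either $\tilde H^-(a)<1$ or $\tilde H(a)>1$.

The new kernel satisfies $\tilde Q\le MQ$ for some $M$. So it suffices to couple two $\tilde Q$-chains to agree at step $J$ with probability at least $1/2$. We can then take $p=M^{-J}/2$. We use the new laws for the rest of the proof.

**Step 2: feedback stops.** Define the default decision $\chi^\circ$ to be $1\{d\ge a\}$ if $\tilde H^-(a)<1$, and $1\{d>a\}$ otherwise.

Just before a job with epoch $\tau$, the value $U$ lies between the earlier work with $d>a$ and the earlier work with $d\ge a$. By the strong law, eventually $U<\tau$ in the first case and $U>\tau$ in the second. In both cases $\chi=\chi^\circ$ from then on.

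This holds uniformly in $x\in C$, since $x$ shifts each stream by a bounded amount. Choose $m$ so that, for every $x\in C$, all decisions after step $m$ are default with probability at least $0.9$.

**Step 3: matching the epochs.** Give the two copies the same marks, and the same first $m$ gaps in each class. The first $m$ triples of each class determine
$$\Lambda=\sum_{j\le m}(\chi_j-\chi_j^\circ)v_j$$
and its counterpart $\Lambda'$ for the second copy. The shifts $h_k=x_k-x_k'-\Lambda+\Lambda'$ are tight, uniformly over $x,x'\in C$.

If $\Sigma_L$ is a sum of $L$ i.i.d. spread-out variables, then $\|\operatorname{Law}(\Sigma_L)-\operatorname{Law}(\Sigma_L+h)\|\to0$ uniformly for bounded $h$; see [15, Chapter 3]. Indeed, some convolution power dominates a multiple of a uniform law. So with high probability $\Sigma_L$ contains many independent uniform summands. Their sum has a unimodal density $f$ with small maximum, and a shift by $h$ changes its law by at most $|h|\max f$.

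Consequently, for large $L$, we can couple the next $L$ gaps of each class, conditionally on the first $m$ triples, so that with probability at least $0.9$,
$$\tau_{k,m+L+1}-\Lambda=\tau'_{k,m+L+1}-\Lambda'\quad\text{for all }k.$$
Use identical gaps thereafter. Each copy has the correct marginal law.

**Step 4: meeting.** Choose $J$ so that, from every $x\in C$, with probability at least $0.9$ the first $J$ steps process at least $m+L$ jobs of every class.

With probability at least $1/2$, the event of Step 3 occurs and the events of Steps 2 and 4 occur for both copies. The jobs with class index above $m+L$ are then ordered identically in the two copies. So after $J$ steps both copies have processed the same jobs. Their accepted work differs by $\Lambda-\Lambda'$, and so does each of their next epochs. Hence their states agree. ∎

**Lemma 9.** *The kernel $Q$ has a unique invariant law $\pi$, and $\|Q^N(x,\cdot)-\pi\|\to0$ uniformly on compact sets. Moreover $\pi(\kappa=k)=\lambda_k/\lambda$, where $\lambda=\sum_l\lambda_l$.*

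*Proof.* Put $\rho_N(C)=\sup_{x,x'\in C}\|Q^N(x,\cdot)-Q^N(x',\cdot)\|$. Given $C$ and $\epsilon$, take $C'$ from (14), and take $J,p$ from Lemma 8 for $C'$.

Run two copies independently until both are in $C'$. Couple their next $J$ steps so that the endpoints agree with probability at least $p$. If they agree, keep them together. Otherwise repeat.

By (14) and Markov's inequality, with probability at least $1-4\epsilon-o(1)$ both copies are in $C'$ at $N/2$ or more of the first $N$ times. On this event, either they have met or at least $N/(2J)-1$ attempts have failed. Thus $\limsup_N\rho_N(C)\le4\epsilon$, and so $\rho_N(C)\to0$.

Let $\mu_N=N^{-1}\sum_{j<N}Q^j(0,\cdot)$. Comparing with $\mu_NQ^L$ gives, for compact $C'\ni0$,
$$\|\mu_N-Q^L(0,\cdot)\|\le L/N+\mu_N(\mathbb R^K\setminus C')+\rho_L(C').$$
By (14), $\lim_L\limsup_N\|\mu_N-Q^L(0,\cdot)\|=0$. Hence $Q^L(0,\cdot)$ is Cauchy in total variation, and its limit $\pi$ is invariant. Uniform convergence on compact sets, and therefore uniqueness, follow from $\rho_N\to0$.

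The last assertion holds because the fraction of class-$k$ jobs tends to $\lambda_k/\lambda$. ∎

## 6. Proofs of Theorem 2(ii) and Corollary 3

**Proof of Theorem 2(ii).** We prove (9). Fix $k$ and $t>t_*$. Let $I_n$ be the set of integers in $(\lambda nt_*,\lambda nt]$. Up to $o_{\mathbb P}(n)$ indices, $I_n$ indexes the jobs arriving in $(t_*,t]$.

Let $\mathcal F_i$ be generated by the triples of jobs $1,\dots,i-1$. Then $X_i^n$ is $\mathcal F_i$-measurable. The unused triples in each class are i.i.d. and independent of $\mathcal F_i$.

Fix $L$. For $i\in I_n$, run the local chain for $L$ steps from $X_i^n$, using these unused triples. Let $\hat A_i$ count the class-$k$ jobs with deadline $a$ that it accepts.

The function $\kappa$ is unchanged by adding multiples of $\mathbf 1$. So this chain processes exactly jobs $i,\dots,i+L-1$, whatever decisions it makes. Hence $\hat A_i$ is $\mathcal F_{i+L}$-measurable, and
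$$\mathbb E[\hat A_i\mid\mathcal F_i]=Lg_L(X_i^n),\qquad g_L(x):=\frac{\Gamma_k\{a\}}L\sum_{l<L}Q^l\big(x,\{z:\kappa(z)=k,\ z_k>0\}\big).$$
By Lemma 9, $g_L\to\alpha_k\theta_k/\lambda$ uniformly on compact sets.

*Comparison with the queue.* Fix $0<\delta<a$. With probability tending to one, $|W_j-a|\le\delta$ for all jobs in these blocks. Then there is no idling, so $X_j^n$ follows the update in (5) with the queue's own decisions. Those decisions agree with the rule in (5) unless $0<|d_j-a|\le\delta$.

By induction, the queue and the chain coincide on every block containing no such job. Each such job affects at most $L$ blocks, and by (8) their scaled number is negligible as $\delta\downarrow0$. Therefore
$$A_k^n(t)=\frac1{nL}\sum_{i\in I_n}\hat A_i+o_{\mathbb P}(1).$$
Along each residue class modulo $L$, the variables $\hat A_i-Lg_L(X_i^n)$ are bounded martingale differences. So for every fixed $L$,
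$$A_k^n(t)=\frac1n\sum_{i\in I_n}g_L(X_i^n)+o_{\mathbb P}(1).\tag{15}$$

*Restriction to a compact set.* Apply (12) from the first index of $I_n$, where $|Y|=o_{\mathbb P}(n)$. The second term of (12) then vanishes for all but $o_{\mathbb P}(n)$ indices. By (13),
$$\lim_{y\to\infty}\limsup_{n\to\infty}\frac1n\,\mathbb E\,\#\{i\in I_n:\|X_i^n\|_\infty>y\}=0.$$
Recall that $0\le g_L\le1$. In (15), split the sum according to whether $\|X_i^n\|_\infty\le y$. Let $n\to\infty$, then $L\to\infty$, then $y\to\infty$. This gives (9). ∎

**Proof of Corollary 3.** Put $u_n'=u_n-a-1$. We have $H(b)<1$ for $b>a$, and $H^-(b)>1$ for $0<b<a$. Apply Lemma 7 at these levels, after inserting jobs of size zero at times $0$ and $u_n'$. This gives $W^n(u_n')\to a$ in probability.

The residual times $R_k(nu_n')$ are tight, so the system restarted at $u_n'$ satisfies (R). Its fluid path is $w\equiv a$. Every job present at $u_n'$ leaves by time $u_n'+W^n(u_n')$, which is less than $u_n$ with probability tending to one. Apply Theorems 1(a) and 2 to the restarted system, with zero initial measure. ∎

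## 7. Proof of Theorem 4

### (a) Dependence on the gap laws

Take two classes, with all deadlines equal to $a$ and exponential service times of rate 4. Class 1 is Poisson with rate 5, and class 2 has rate 2. If class 2 is also Poisson, Theorem 2(i) gives $\theta=(4/7,4/7)$.

Now let each class-2 gap be a sum of two independent exponentials of rate 4. Conditions (M1) and (M2) hold. By Lemma 9, $\theta_k$ is the long-run fraction of class-$k$ jobs accepted by the local chain.

The successive values of $U$ form a rate-4 Poisson process independent of the epochs. Regard these values as arrival times of tokens. A job is accepted exactly when an unused token is available.

Let $q$ be the number of unused tokens, and let $i\in\{0,1\}$ be the phase of class 2. Then $(q,i)$ is an irreducible Markov chain. It is positive recurrent, because $q-i/2$ has drift $-3$ when $q\ge1$. Let $\nu_i$ be the stationary probability of $(0,i)$. Token balance gives
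$$7-5(\nu_0+\nu_1)-4\nu_1=4.$$

Apply the generator to the bounded function $f(q,0)=4^{-q}$, $f(q,1)=-2\cdot4^{-q}$. The result is $0$ for $q\ge1$, $-15$ at $(0,0)$, and $18$ at $(0,1)$. Hence $15\nu_0=18\nu_1$. So $\nu_0=6/25$ and $\nu_1=1/5$, and
$$\theta=(1-\nu_0-\nu_1,\ 1-2\nu_1)=(14/25,\ 3/5)\ne(4/7,\ 4/7).$$

### (b) Condition (M1) cannot be deleted

Let class 1 have the odd positive integers as epochs, and class 2 the even ones. All service times equal 2. Each deadline is $1$ with probability $3/4$ and $1/2$ otherwise. Start empty. Then $a=1$, $t_*=3/2$, and the first sum in (M2) is zero.

Put $V_j=nW_j$. We have $V_1=0$, $V_{j+1}=V_j\pm1$ and $V_j\le n$. A job with deadline 1 is rejected only if $V_j=n$, which forces $j\equiv n+1\pmod 2$.

So all class-1 jobs with deadline 1 are accepted when $n$ is odd, and the same holds for class 2 when $n$ is even. After $t_*$, the favored class has throughput $3/8$. By (10), the total throughput is $1/2$. Thus $S_1^n(3)-S_1^n(2)$ tends to $3/8$ along odd $n$ and to $1/8$ along even $n$.

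### (c) Condition (M2) cannot be deleted

We construct a system whose class shares depend permanently on its first epochs.

**Construction.** Take classes $0,1,2,3$, with all deadlines equal to $a$, and let $W^n(0)=a$. Choose $c_0=1$ and $c_1,c_2,c_3>10$ so that the four numbers $1/c_k$ are linearly independent over $\mathbb Q$. Class-$k$ gaps and service times will have smooth densities concentrated near $c_k$ and near some $\bar v_k>2\max_lc_l$, respectively. For large $n$ the server never idles, and the queue follows the local chain exactly.

Let $y_l$ be the distance from $U$ to the first class-$l$ epoch strictly after $U$. The class minimizing $y_l$ supplies the next accepted job. We say that it *wins* that step. Regard $y$ as a point of the torus $\prod_l\mathbb R/c_l\mathbb Z$. A win by class $k$ translates $y$ by approximately $-\bar v_k\mathbf 1$.

Set $\delta=10^{-5}$, $\epsilon=10^{-10}$ and $\gamma=10^{-15}$, and put
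$$h_1=h_2=\epsilon,\qquad h_3=\delta,\qquad f_1=f_2=\tfrac15,\qquad f_3=\tfrac25 .$$
By Kronecker's theorem, the translations $-\bar v\mathbf 1$ with $\bar v$ large are dense in the torus. So we can choose the $\bar v_k$, and then sufficiently narrow supports, such that $0<y_l\le c_l+\gamma$ always, and a win by class $k$ changes
$$y_0\ \text{ by }\ \tfrac1{101},\qquad y_l\ \text{ by }\ \tfrac{c_l}2+h_l\big(f_l-1\{k=l\}\big)\quad(l=1,2,3),$$
modulo $c_l$, each with error at most $\gamma$.

For $l\ge1$, write the position after $m$ steps as
$$y_l\equiv z_l+(m+\sigma_l)c_l/2\pmod{c_l}.$$
Here $\sigma_l\in\{0,1\}$ is set by choosing the first epoch to be $c_l$ or $c_l/2$. The real number $z_l$ starts at 0 and accumulates the terms $h_l(f_l-1\{k=l\})$ and the errors. Call the steps with $m+\sigma_l$ even the *slot* of class $l$.

Since $y_0\le1+\gamma$, the following hold as long as $|z_l|\le1$:

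- Class $l$ wins only in its slot, and only if $z_l\ge0$. Hence $z_l\ge-h_l$.
- In its slot, $y_l=z_l$ whenever $z_l>\gamma$.

Consider two configurations, each with two designated groups of classes:

- **A:** $\sigma=(0,0,1)$, with groups $\{1,2\}$ and $\{3\}$.
- **B:** $\sigma=(0,1,0)$, with groups $\{1\}$ and $\{2\}$.

**Each group stays in its slot.** For a group $G$, let $h$ be the common value of $h_l$, and put $z_G=\sum_{l\in G}z_l$ and $f_G=\sum_{l\in G}f_l$. We show by induction, for both groups simultaneously, that $z_G\le400h$ at every multiple of 100 steps.

Each step changes $z_G$ by at most $h$. So during the next 100 steps, $-h\le z_l\le501h$ for $l\in G$. If $z_G$ starts below $200h$, it ends below $300h$.

Otherwise $z_G\ge100h$ throughout, so at each step some member has $z_l\ge50h$. The group then wins each of its 50 slot steps, unless an outside class has $y_l\le501h$. We count these exceptions.

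- The other group is outside its slot and causes none.
- Class 0 causes at most one, since $501\delta+100\gamma<1/101$.
- In B, class 3 causes at most 25. Over two steps, $y_3$ moves on its circle by at least $\delta/5-2\gamma>501\epsilon$, so it cannot interfere at consecutive slot steps.

Thus the group wins at least 49 steps in A, where $100f_G=40$. It wins at least 24 steps in B, where $100f_G=20$. Since $200\gamma<h$, the value $z_G$ decreases over the window. This completes the induction.

Consequently, in any $M$ consecutive steps, a group member $l$ wins at least $f_lM-502-M\gamma/h_l$ times.

**The shares differ.** In A, the long-run share of accepted jobs belonging to class 3 therefore exceeds $0.39$.

In B, take a window of $M=10^5$ steps. During it, $z_3$ varies by at most 1. A win by class 3 requires $y_3\le1+\gamma$, and $c_3/2>5$. So all its wins in the window occur at steps of one parity. Class 1 or class 2 wins at least $M/5-503$ steps of that parity. Hence class 3 wins at most $0.3M+503<0.31M$ steps.

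Use configuration A for even $n$ and B for odd $n$. This sequence satisfies (R). For large $n$, the ratio $S_3^n(1)/\sum_kS_k^n(1)$ exceeds $0.39$ when $n$ is even and is below $0.31$ when $n$ is odd. The denominator stays bounded away from zero, so $S^n$ does not converge. ∎
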